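# Sharp stability in the Nica–Shlyakhtenko–Speicher inequality, and a logarithmic Sobolev inequality for free mutual information

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nica, Shlyakhtenko and Speicher proved that $R$-diagonal elements minimize the free Fisher information $\Phi^*(a,a^*)$ when the distribution of $a^*a$ is prescribed. We add to their inequality a remainder term that is quadratic in the distance from $a$ to the $R$-diagonal elements. Its exponent, its leading constant and the order of its first correction are all optimal. The proof rests on a differential inequality for Voiculescu's liberation process. This also gives exponential decay of the liberation Fisher information at the optimal rate, and the inequality $i^*\le\varphi^*$ for arbitrary pairs of subalgebras. Finally, we answer a question of the same authors by determining when equality of relative Fisher informations forces freeness with amalgamation.

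## 1. Results

All operators lie in a von Neumann algebra $M$ with a faithful normal tracial state $\tau$, which we allow ourselves to enlarge. Let $0\ne a\in M$, let $\nu$ be the distribution of $a^*a$, and let $\mu$ be the symmetric measure whose image under $s\mapsto s^2$ is $\nu$. The main theorem of [NSS1] states that
$$\Phi^*(a,a^*)\ge 2\Phi^*(\mu),\tag{1.1}$$
with equality if $a$ is $R$-diagonal.

### Previous work

*Equality cases.* Voiculescu [V6] proved that $\Phi^*(X:B)=\Phi^*(X)<\infty$ forces a self-adjoint tuple $X$ to be free from $B$. In [NSS2] this was extended to freeness over a finite-dimensional subalgebra $D\subset B$, and the case of general $D$ was left open. See [BG] for the rectangular setting. These results are qualitative.

*Distance to semicircular systems.* Dabrowski [D2] proved a Talagrand inequality for the non-microstates entropy $\chi^*$, extending [BV]. With the logarithmic Sobolev inequality of [V5], it gives a remainder in (1.1) in the special case where the minimizer is circular.

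*Distance to freeness.* Talagrand inequalities are known for the microstates orbital entropy [HMU, BD]. Logarithmic Sobolev inequalities for liberation are known in two essentially commutative cases, one unitary [HPU] and two projections [HU]; see also [IU]. These were proved using random matrices. Such arguments do not transfer automatically to the non-microstates theory, since $\chi$ and $\chi^*$ can differ even when both are finite [O, J].

To my knowledge, no remainder term in (1.1) was known for general $\nu$, and no logarithmic Sobolev inequality was known for general pairs of subalgebras.

### New results

Define
$$d(a)=\min\{\|w-1\|_2: w\text{ unitary},\ wa\text{ is $R$-diagonal}\},$$
$$W(a)=\inf\{\|a-b\|_2: b\text{ is $R$-diagonal},\ b^*b\text{ has distribution }\nu\},$$
where $w$ and $b$ range over tracial extensions of $W^*(a)$. Thus $W(a)$ is the Biane–Voiculescu Wasserstein distance to the minimizer, and $W(a)\le\|a\|\,d(a)$. Put
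$$\omega(s)=\frac{s}{\min\{2,\,1+\frac32s\}^2}\ \ge\ \max\Big\{\frac s4,\ s-3s^2\Big\}\qquad(s\ge0).$$
This function is increasing.

**Theorem 1.** *With $R=\|a\|$,*
$$\Phi^*(a,a^*)\ \ge\ 2\Phi^*(\mu)+\frac{\omega(d(a)^2)}{2R^2}\ \ge\ 2\Phi^*(\mu)+\frac{\omega(W(a)^2/R^2)}{2R^2}.$$
*In particular,*
$$\Phi^*(a,a^*)\ge2\Phi^*(\mu)+\max\Big\{\frac{W(a)^2}{8R^4},\ \frac{W(a)^2}{2R^4}-\frac{3W(a)^4}{2R^6}\Big\}.$$
*Any continuous function that can replace $\omega$ in either lower bound for $\Phi^*(a,a^*)$ is at most $s-s^2/24+o(s^2)$ as $s\to0$.*

Let $U_t$ be a free unitary Brownian motion, free from unital $*$-subalgebras $A$ and $B$ jointly. Write $\varphi(t)=\varphi^*(U_tAU_t^*:B)$ for the liberation Fisher information, and $i^*=\frac12\int_0^\infty\varphi(t)\,dt$ for the free mutual information [V6]. Let $d$ be the least value of $\|w-1\|_2$ over unitaries $w$ such that $wAw^*$ is free from $B$.

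**Theorem 2.** *One always has $d^2\le4i^*$. If $\varphi=\varphi^*(A:B)<\infty$, then*
$$\varphi(t)\le\varphi\cdot\min\{e^{-t/2},\,e^{9\varphi/2}e^{-t}\},\qquad i^*\le\min\Big\{\varphi,\ \frac\varphi2+\frac98\varphi^2\Big\},\qquad\omega(d^2)\le\varphi.$$
*The rate $e^{-t}$ and the leading coefficient $\frac12$ are optimal.*

The other inequalities of [NSS1] also acquire remainders. I do not claim that these are optimal.

**Corollary 3.** *Let $B\subset M$ be a unital von Neumann subalgebra, and let $R=\|a\|$.*

*(a) There is an $R$-diagonal $b$, $*$-free from $B$ and with $b^*b$ of distribution $\nu$, such that*
$$\Phi^*(a,a^*:B)\ge2\Phi^*(\mu)+\frac{\|a-b\|_2^2}{32R^4}.$$

*(b) For a nonzero self-adjoint tuple $X$ there is a unitary $w$ such that $wXw^*$ is free from $B$ and*
$$\Phi^*(X:B)\ge\Phi^*(X)+\frac{\omega(\|w-1\|_2^2)}{4\sum_i\|X_i\|^2}.$$

*(c)* $\chi^*(a,a^*)\le2\chi^*(\mu)-\big(W(a)/(10R)\big)^4$.

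By [NSS1, Proposition 4.1], the Fisher information of the entries of an $n\times n$ matrix is $n^3$ times that of the matrix relative to $M_n(\mathbb C)$. So (a) and (b), with $B=M_n(\mathbb C)$, strengthen Theorems 1.3 and 1.2 of that paper.

The last result answers the question left open in [NSS2].

**Theorem 4.** *For a tracial von Neumann algebra $D$, the following are equivalent.*

*(i) Whenever $D\subset B\subset M$ and $X$ is a finite self-adjoint tuple with $\Phi^*(X:B)=\Phi^*(X:D)<\infty$, the tuple $X$ is free from $B$ with amalgamation over $D$.*

*(ii) $D$ is a direct sum, finite or infinite, of matrix algebras.*

*Sources of the method.* The scheme follows Bakry–Émery and Otto–Villani. Identity (3.3) is an analogue of Cotlar's identity and of an identity of Dabrowski for free difference quotients [D1]. Section 4 discretizes Dabrowski's time reversal of the liberation process [D3]; he obtained related Wasserstein estimates in [D2]. Everything needed from these methods is proved below.

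## 2. Rotations and gradients

We write $\sim$ for equality of joint $*$-distributions. On tensors we use the bimodule structure $m(y\otimes z)n=my\otimes zn$ and the bilinear pairing
$$\langle y\otimes z,m\otimes n\rangle=\tau(ym)\tau(zn).$$

### Scores

Let $x=(x_i)$ be a family closed under adjoints, and let $\mathcal A$ be the unital algebra it generates. Let $\nabla$ be a derivation from formal polynomials in the $x_i$ to their tensor square. We say that $\nabla$ has *score* $\zeta\in L^2(W^*(x))$ if
$$\tau(\zeta P)=(\tau\otimes\tau)(\nabla P)$$
for all polynomials $P$, evaluated at $x$. If a vector of $L^2(M)$ satisfies these equations, its projection onto $L^2(W^*(x))$ is the score. Conjugate variables are the scores of the free difference quotients, and $\Phi^*$ is the sum of their squared norms.

The Leibniz rule, applied to $mPn$, gives
$$\langle\nabla P,m\otimes n\rangle=\tau\Big(P\,\big[n\zeta m-n\,(\tau\otimes\mathrm{id})(\nabla m)-(\mathrm{id}\otimes\tau)(\nabla n)\,m\big]\Big).\tag{2.1}$$
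Hence a derivation with a score is well defined on $\mathcal A$, and is closable from $L^2$ to $L^2\otimes L^2$. We denote its closure by $\bar\nabla$.

Lemmas 2.1 and 2.2 are essentially due to Voiculescu [V5, V6].

**Lemma 2.1.** *If a unital $*$-algebra $\mathcal C$ is free from $x$, then extending $\nabla$ by zero on $\mathcal C$ does not change its score. Also, $E_{W^*(x)}$ maps $\mathrm{alg}(\mathcal A,\mathcal C)$ into $\mathcal A$.*

*Proof.* The larger algebra is spanned by $\mathcal A$ and the words $y=a_0c_1a_1\cdots c_na_n$, $n\ge1$, in which all $c_k$ and $a_1,\dots,a_{n-1}$ are centered. By freeness $E_{W^*(x)}y=0$, so $\tau(\zeta y)=0$. Each term of $\nabla y$ has a leg that is again a word of this form. So $(\tau\otimes\tau)(\nabla y)=0$ too. ∎

### Typed families

A *typed family* is a family $x$ as above in which each $x_i$ has a type $(l_i,r_i)\in\{0,1\}^2$, its adjoint having type $(r_i,l_i)$. For a unitary $u$ put
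$$u\cdot x=(u^{l_i}x_iu^{-r_i})_i,$$
and define a derivation by
$$\delta x_i=l_i\,1\otimes x_i-r_i\,x_i\otimes1.$$
The score $j$ of $\delta$ is called the *gradient* of $x$. It satisfies $j^*=-j$ and $\tau(j)=0$. Put $\varphi(x)=\|j\|_2^2$, or $\varphi(x)=\infty$ if there is no gradient. There are two main examples.

* **(L)** The element $a$ has type $(1,0)$, and the elements of $B$ have type $(0,0)$. The action is $a\mapsto ua$.
* **(C)** The elements of $A$ have type $(1,1)$, and those of $B$ have type $(0,0)$. Then $-\delta$ is Voiculescu's derivation $\delta_{A:B}$, and $\varphi(x)=\varphi^*(A:B)$.

The *complementary* family $x'$ has the same elements, with types $(1-l_i,1-r_i)$. Its derivation $\delta'$ satisfies
$$\delta+\delta'=\iota,\qquad\iota P:=1\otimes P-P\otimes1.\tag{2.2}$$
Since $(\tau\otimes\tau)\iota=0$, the gradient of $x'$ is $-j$.

**Lemma 2.2.** *If $u$ is $*$-free from $x$, the gradient of $u\cdot x$ is $E_{W^*(u\cdot x)}j$.*

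*Proof.* Adjoin $u,u^*$ to $x$ with type $(1,1)$. By Lemma 2.1, applied to the complementary family, the gradient is still $j$. For $y=u^{l_i}x_iu^{-r_i}$, the Leibniz rule gives $\delta y=l_i\,1\otimes y-r_i\,y\otimes1$. Thus $\delta$ restricts to the derivation of $u\cdot x$. ∎

### Small rotations

We use the following facts about free unitary Brownian motion [B]. Its left increments $U_tU_s^*$ over disjoint intervals are free, and $U_tU_s^*\sim U_{t-s}\sim U_{t-s}^*$. As $t\to\infty$, $U_t$ tends in distribution to a Haar unitary. Moreover,
$$\tau(U_t)=e^{-t/2},\qquad\tau(U_t^2)=e^{-t}(1-t),\qquad\|U_t-1\|=O(\sqrt t).$$

Let $v\sim U_h$ with $h$ small, and put $K=(v-v^*)/2$. Then
$$v^{\pm1}=1\pm K+\tfrac12K^2+O(h^2),\qquad\tau(K)=0,\qquad\tau(K^2)=-h+O(h^2).$$
For $m,n$ in an algebra free from $v$,
$$\tau(KmKn)=\tau(K^2)\tau(m)\tau(n).\tag{2.3}$$

Consider formal series $Y=\sum_Pc_PP$, summed over words in a typed family $z$. Give the letter $z_i$ weight $2^{l_i+r_i}\|z_i\|$, and give a word the product of the weights of its letters. Put $|Y|=\sum_P|c_P|\,\mathrm{weight}(P)$. This is submultiplicative, and unitary letters of type $(0,0)$ have weight one.

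**Lemma 2.3.** *Let $v\sim U_h$ be free from $z$, and let $m,n\in W^*(z)$. With universal implied constants,*
$$\|Y(v\cdot z)-Y(z)\|=O(\sqrt h\,|Y|),$$
$$\tau\big(Km\,Y(v\cdot z)\,n\big)=-h\langle\delta Y(z),m\otimes n\rangle+O(h^{3/2}|Y|\,\|m\|\,\|n\|).$$

*Proof.* It suffices to treat a word. Then $Y(v\cdot z)$ arises from $Y(z)$ by inserting $N$ factors $v^{\pm1}$, and $|Y|$ is $2^N$ times the product of the norms of the letters. Write each factor as $1+(v^{\pm1}-1)$ and expand into $2^N$ terms. If $\delta Y(z)=\sum y_1\otimes y_2$, this gives
$$Y(v\cdot z)=Y(z)+\sum y_1Ky_2+O(h|Y|),\qquad\sum\|y_1\|\,\|y_2\|\le|Y|.$$
Now use $\tau(K)=0$ and (2.3). ∎

## 3. Decay of the gradient

Fix a typed family $x$ with $\varphi(x)<\infty$, and take $(U_t)$ free from it. Put $x_t=U_t\cdot x$, let $j_t$ be its gradient, and let $\varphi(t)=\|j_t\|_2^2$. By Lemma 2.2, $\varphi$ is nonincreasing and
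$$\varphi(t)-\varphi(t+h)=\|j_t-j_{t+h}\|_2^2.\tag{3.1}$$

We first prove a reverse Poincaré inequality. It supplies all the regularity we need.

**Lemma 3.1.** *Let $E=E_{W^*(x)}$ and $h>0$. For $y\in L^2(W^*(x_h))$, we have $Ey\in\operatorname{dom}\bar\delta$ and*
$$h\,\|\bar\delta Ey\|_2^2\le\|y-Ey\|_2^2.$$

*Proof.* Since $\bar\delta$ is closed, we may assume $y=P(U\cdot x)$, where $P$ is a polynomial and $U=U_h$. Then $Ey\in\mathcal A$. Define $Y(x,V)=P(V\cdot x)$, treating the unitary letter $V$ as having type $(0,0)$.

By Lemma 2.1, the family $(x,U,U^*)$ has gradient $j$. For $m,n\in\mathcal A$, the bracket in (2.1) lies in $L^2(W^*(x))$. Therefore
$$\langle\delta Y(x,U),m\otimes n\rangle=\langle\delta Ey,m\otimes n\rangle.$$

Write $U=v_N\cdots v_1$ with free increments $v_k\sim U_{h/N}$. Let $V_k$ be this product with $v_k$ omitted, and put
$$\tilde v_k=(v_{k-1}\cdots v_1)^*v_k(v_{k-1}\cdots v_1),\qquad K_k=\tfrac12(\tilde v_k-\tilde v_k^*).$$
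Then $U=V_k\tilde v_k$, and $\tilde v_k$ is free from $W^*(x,v_l:l\ne k)$. Also $y=Y(\tilde v_k\cdot x,V_k)$ and $\|V_k-U\|=O(N^{-1/2})$. Lemma 2.3 gives, uniformly in $k$,
$$\tau(K_k\,myn)=-\frac hN\langle\delta Ey,m\otimes n\rangle+O(N^{-3/2}).$$

For $\Theta=\sum_\alpha m_\alpha\otimes n_\alpha\in\mathcal A\otimes\mathcal A$, put $Z_k=\sum_\alpha n_\alpha K_km_\alpha$. By freeness, the $Z_k$ are orthogonal to one another and to $W^*(x)$. By (2.3), $\|Z_k\|_2=\|K_k\|_2\|\Theta\|_2$. Hence
$$h\,|\langle\delta Ey,\Theta\rangle|=\lim_{N\to\infty}\Big|\tau\Big((y-Ey)\sum_kZ_k\Big)\Big|\le\sqrt h\,\|y-Ey\|_2\|\Theta\|_2.$$
Take the supremum over $\|\Theta\|_2\le1$. ∎

Now put
$$\partial=i(\delta-\delta')=i(2\delta-\iota).$$
Its score is the self-adjoint vector $g=2ij$. Since $\iota$ is bounded on $L^2$, the closures of $\delta$, $\delta'$ and $\partial$ have the same domain. Also $\partial(P^*)=(\partial P)^\dagger$, where $(y\otimes z)^\dagger=z^*\otimes y^*$.

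The next lemma is responsible for the optimal constants.

**Lemma 3.2.** *If $g\in\operatorname{dom}\bar\partial$ and $G=\|g\|_2^2$, then $\|\bar\partial g\|_2^2\ge2G-\frac94G^2$.*

*Proof. Step 1: two identities.* For every polynomial $P$,
$$(\mathrm{id}\otimes\partial)\partial P-(\partial\otimes\mathrm{id})\partial P=P\otimes1\otimes1-1\otimes1\otimes P.\tag{3.2}$$
Indeed, both sides are derivations. They agree on a letter $X$, because $\partial X=i(\lambda\,1\otimes X-\rho\,X\otimes1)$ with $\lambda,\rho\in\{\pm1\}$.

Let $H=(\mathrm{id}\otimes\tau)\bar\partial$, and let $z=z^*\in\mathcal A$. Then $(\tau\otimes\mathrm{id})\partial z=(Hz)^*$. So for $y\in\mathcal A$,
$$\tau(gzy)=\tau((Hz)^*y)+\tau(z\,Hy).$$
Applying $\mathrm{id}\otimes\tau\otimes\tau$ to (3.2) gives
$$H^2z=(\mathrm{id}\otimes\tau(g\,\cdot))\partial z-z+\tau(z).$$
Taking $y=Hz$, we obtain
$$\|Hz\|_2^2=\tau(z^2)-\tau(z)^2+\tau(gz\,Hz)-\langle\partial z,z\otimes g\rangle.\tag{3.3}$$

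Next, apply the score relation to $zqz$ with $q=q^*\in\mathcal A$, and let $q\to g$ in graph norm. This gives
$$\tau(gzgz)=2\operatorname{Re}\tau(zg\,Hz)+\langle\bar\partial g,z\otimes z\rangle.\tag{3.4}$$

*Step 2: truncation.* Both identities persist when $z$ is a graph-norm limit of self-adjoint polynomials that are uniformly bounded in operator norm. We claim that $z_\varepsilon=\varepsilon^{-1}\sin(\varepsilon g)$ is such a limit, and that $z_\varepsilon\to g$ in graph norm as $\varepsilon\to0$.

For $q=q^*\in\mathcal A$, the Taylor series of $\varepsilon^{-1}\sin(\varepsilon q)$ converges in operator norm and in graph norm, and
$$\bar\partial\big(\varepsilon^{-1}\sin(\varepsilon q)\big)=\frac12\sum_\pm\int_0^1e^{\pm i\varepsilon sq}\,(\partial q)\,e^{\pm i\varepsilon(1-s)q}\,ds.$$
Let $q\to g$ in graph norm. Since $\|e^{isq}-e^{isg}\|_2\le|s|\,\|q-g\|_2$, the unitaries converge $*$-strongly. So the formula passes to the limit, and both claims follow.

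*Step 3: the estimate.* We may assume $G>0$. Define the real number $\beta$ by $\langle\bar\partial g,g\otimes g\rangle=\beta G$. The element $z=z_\varepsilon$ commutes with $g$. We can therefore substitute (3.4) into the real part of (3.3):
$$\|Hz\|_2^2=\tau(z^2)-\tau(z)^2+\tfrac12\tau(g^2z^2)-\tfrac12\langle\bar\partial g,z\otimes z\rangle-\operatorname{Re}\langle\bar\partial z,z\otimes g\rangle.$$
Use $\tau(g^2z^2)\ge\tau(gz)^2$ and let $\varepsilon\to0$. Since $\tau(g)=0$,
$$\|Hg\|_2^2\ge G+\tfrac12G^2-\tfrac32\beta G.$$

Decompose each leg of $L^2\otimes L^2$ as $\mathbb C1\oplus L^2_0$. The scalar component of $\bar\partial g$ is $(\tau\otimes\tau)\bar\partial g=G$. Each of the two mixed components has squared norm $\|Hg\|_2^2-G^2$. The component in $L_0^2\otimes L_0^2$ has norm at least $|\beta|$. Thus
$$\|\bar\partial g\|_2^2\ge2\|Hg\|_2^2-G^2+\beta^2\ge2G-3\beta G+\beta^2\ge2G-\tfrac94G^2.\qquad∎$$

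**Proposition 3.3.** *For almost every $t$,*
$$-\varphi'(t)\ge\max\{\tfrac12\varphi(t),\ \varphi(t)-\tfrac94\varphi(t)^2\}.\tag{3.5}$$
*Consequently, with $\varphi_0=\varphi(0)$,*
$$\varphi(t)\le\varphi_0\min\{e^{-t/2},e^{9\varphi_0/2-t}\},\qquad\frac12\int_0^\infty\varphi(t)\,dt\le\min\{\varphi_0,\ \tfrac12\varphi_0+\tfrac98\varphi_0^2\},\tag{3.6}$$
$$\frac12\int_0^\infty\sqrt{\varphi(t)}\,dt\le\sqrt{\varphi_0}\,\min\{2,\ 1+\tfrac32\varphi_0\}.\tag{3.7}$$

*Proof.* Fix a time at which the monotone function $\varphi$ has a finite derivative, and relabel it as $0$. By (3.1) and Lemma 3.1,
$$\varphi(0)-\varphi(h)=\|j_h-j\|_2^2\ge\|j_h-Ej_h\|_2^2\ge h\|\bar\delta Ej_h\|_2^2.$$
As $h\downarrow0$ we have $Ej_h\to j$. The graph of $\bar\delta$ is weakly closed, so $j\in\operatorname{dom}\bar\delta$ and $\|\bar\delta j\|_2^2\le-\varphi'(0)$.

The complementary family gives the same function $\varphi$, because $U_h\cdot x'=U_h(U_h^*\cdot x)U_h^*$ has the same distribution as $x_h$. So also $\|\bar\delta'j\|_2^2\le-\varphi'(0)$. By (2.2) and the parallelogram law,
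$$-4\varphi'(0)\ge\|\iota j\|_2^2+\|\bar\partial j\|_2^2=2\varphi(0)+\tfrac14\|\bar\partial g\|_2^2.$$
Dropping the last term gives the first bound in (3.5). Lemma 3.2, with $G=4\varphi(0)$, gives the second.

Put $\kappa(y)=\min\{2,1+\frac92y\}$. Then (3.5) implies $\varphi\le-\kappa(\varphi)\varphi'$ almost everywhere. Any nonincreasing function $f$ satisfies $\int_0^t(-f')\le f(0)-f(t)$. Apply this to $f=\Psi\circ\varphi$, where $\Psi'(y)=y^{\alpha-1}\kappa(y)$. As long as $\varphi(t)>0$, we get
$$\int_0^t\varphi(s)^\alpha\,ds\le\int_{\varphi(t)}^{\varphi_0}y^{\alpha-1}\kappa(y)\,dy.$$
The choices $\alpha=0,1,\frac12$ give (3.6) and (3.7). ∎

## 4. From the gradient to a small unitary

For typed families with the same indices and types, define
$$d(x,y)=\inf\{\|w-1\|_2: w\cdot x\sim y\},$$
where $w$ ranges over unitaries in tracial extensions of $W^*(x)$. This depends only on the two distributions. We use two properties.

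* **Triangle inequality.** Suppose $w\cdot x\sim y$ and $w'\cdot y\sim z$. Amalgamate the two ambient algebras over $W^*(w\cdot x)\cong W^*(y)$. Then $(w'w)\cdot x\sim z$.
* **Limits.** Suppose $w_n\cdot x\to y$ in distribution. A tracial ultraproduct provides $w$ with $w\cdot x\sim y$ and $\|w-1\|_2\le\liminf\|w_n-1\|_2$. In particular, a finite infimum is attained.

**Lemma 4.1.** *For every $T>0$, $d(x,x_{2T})\le T\sqrt{\varphi(x)}$.*

*Proof.* We run the process backwards from time $T$ and cancel the drift of the reversed process. The result stays close to $x$, while its distribution continues to evolve forwards. Assume $\varphi(x)<\infty$, and fix $\varepsilon>0$.

*Step 1: a polynomial approximation of the drift.* For a polynomial $Q$,
$$\|Q(x_t)-j_t\|_2^2=\|Q(x_t)\|_2^2-2\operatorname{Re}(\tau\otimes\tau)\big(\delta(Q^*)(x_t)\big)+\varphi(t).$$
This is continuous in $t$ wherever $\varphi$ is, hence outside a countable set. Each continuity point of $\varphi$ therefore has a neighbourhood on which a single skew-adjoint $Q$ satisfies $\|Q(x_t)-j_t\|_2<\varepsilon$. Finitely many such intervals cover $[0,T]$ up to measure $\varepsilon$. Take $Q=0$ on the remainder.

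We obtain a step function $t\mapsto Q_t$ of skew-adjoint polynomials. With $h=T/n$ and $t_k=kh$, it satisfies
$$\limsup_{n\to\infty}\ h\sum_{k=0}^{n-1}\|Q_{t_k}(x_{t_k})-j_{t_k}\|_2\le\varepsilon':=\varepsilon\big(T+\sqrt{\varphi(x)}\big).\tag{4.1}$$

*Step 2: the unitary.* Put $x^k=x_{t_k}$, $v_k=U_{t_k}U_{t_{k-1}}^*$ and $q_k=Q_{t_{k-1}}(x^k)$. Note that $q_k=Q_{t_{k-1}}(x^{k-1})+O(\sqrt h)$. Define
$$w_n=1,\qquad w_{k-1}=v_k^*e^{-hq_k}w_k,\qquad z^k=w_k\cdot x_T.$$
Then $z^0=(w_0U_T)\cdot x$. Since $U_T^*=v_1^*\cdots v_n^*$, telescoping gives
$$\|w_0U_T-1\|_2\le h\sum_k\|q_k\|_2\le T\sqrt{\varphi(x)}+\varepsilon'+o(1).\tag{4.2}$$

*Step 3: forward evolution of moments.* Fix finitely many letters and a length $\ell$. Let $\mathbf m(z)$ be the vector of traces of all words of length at most $\ell$ in these letters. Let $P$ be one of these words.

Suppose a unitary $w$ satisfies $w^{\pm1}=1\pm L+\frac12K^2+O(h^{3/2})$, where $K=O(\sqrt h)$ and $L$ equals $K$ or $-K$ up to $O(h)$. Expanding to second order gives
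$$\tau(P(w\cdot z))=\tau(P(z))+\tau(L\,P^\flat(z))+\sum_\alpha c_\alpha\tau\big(KA_\alpha(z)KB_\alpha(z)\big)+O(h^{3/2}).\tag{4.3}$$
Here the polynomial $P^\flat$, the scalars $c_\alpha$ and the words $A_\alpha,B_\alpha$ depend only on $P$. The words $A_\alpha,B_\alpha$ belong to our collection and may be empty.

Take $w=U_{t+h}U_t^*$ and $z=x_t$. By freeness and (2.3),
$$\mathbf m(x_{t+h})=\mathbf m(x_t)+hF(\mathbf m(x_t))+O(h^{3/2}),\qquad F_P(\mathbf m):=-\sum_\alpha c_\alpha\mathbf m_{A_\alpha}\mathbf m_{B_\alpha}.\tag{4.4}$$

*Step 4: backward evolution of moments.* For $l\ge k$ we have $x^l=(v_l\cdots v_{k+1})\cdot x^k$. Give the letters $v_l,v_l^*$ with $l>k$ type $(0,0)$. Then $w_k$ and $w_k^*$ are series in $(x^k,v_{>k})$ whose norm $|\cdot|$ is at most $\exp(T\max_t|Q_t|)$.

Consequently, any fixed polynomial $y$ in $z^k$ has the form $Y(v_k\cdot x^{k-1},v_{>k})$, with $|Y|$ bounded uniformly in $k$ and $n$. The unitary $v_k$ is free from $(x^{k-1},v_{>k})$. By Lemma 2.1, this last family has gradient $j_{t_{k-1}}$. With $K=(v_k-v_k^*)/2$, Lemma 2.3 and (2.3) now give, for fixed polynomials $y,y'$ in $z^k$,
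$$\tau(Ky)=-h\,\tau(j_{t_{k-1}}y)+O(h^{3/2}),\qquad\tau(KyKy')=-h\,\tau(y)\tau(y')+O(h^{3/2}).$$
Apply (4.3) with $w=v_k^*e^{-hq_k}$ and $L=-K-hq_k$:
$$\mathbf m_P(z^{k-1})=\mathbf m_P(z^k)+hF_P(\mathbf m(z^k))+h\,\tau\big((j_{t_{k-1}}-q_k)P^\flat(z^k)\big)+O(h^{3/2}).\tag{4.5}$$

*Step 5: comparison.* The constants in $O(h^{3/2})$ may depend on $(Q_t)$, but not on $k$ or $n$. On the other hand, $\|z_i^k\|=\|x_i\|$. So $\|P^\flat(z^k)\|_2$ and the Lipschitz constant of $F$ on the relevant moment vectors are bounded independently of $(Q_t)$.

Since $z^n=x_T$, the discrete Gronwall inequality, applied to (4.4) and (4.5) and combined with (4.1), gives
$$\limsup_{n\to\infty}|\mathbf m(z^0)-\mathbf m(x_{2T})|\le C\varepsilon',$$
with $C$ independent of $\varepsilon$. The construction of $w_0$ did not depend on the chosen words. Take ultraproducts, first as $n\to\infty$ and then as $\varepsilon\to0$. By (4.2), this proves the lemma. ∎

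**Proposition 4.2.** *Let $x_\infty=u\cdot x$, where $u$ is a Haar unitary free from $x$. Then*
$$\omega\big(d(x,x_\infty)^2\big)\le\varphi(x),\qquad d(x,x_\infty)^2\le2\int_0^\infty\varphi(x_t)\,dt.$$

*Proof.* Suppose first that $\varphi_0=\varphi(x)<\infty$. Lemma 4.1 gives $d(x_t,x_{t+h})\le\frac h2\sqrt{\varphi(t)}$. Sum over fine partitions, and use $x_t\to x_\infty$ in distribution. This gives
$$d:=d(x,x_\infty)\le\frac12\int_0^\infty\sqrt{\varphi(t)}\,dt.\tag{4.6}$$
If $\varphi_0\ge d^2$, the first assertion holds because $\omega(s)\le s$. Otherwise (3.7) gives $d\le\sqrt{\varphi_0}\min\{2,1+\frac32d^2\}$, which is again the first assertion.

Put $I(t)=\frac12\int_t^\infty\varphi$. By (3.6), $I(t)\le\varphi(t)$. Almost everywhere on $\{I>0\}$,
$$\tfrac12\sqrt\varphi\le\frac{\varphi}{2\sqrt I}=-2(\sqrt I)'.$$
So (4.6) gives $d\le2\sqrt{I(0)}$, the second assertion.

If $\varphi(x)=\infty$ but the integral is finite, apply this to $x_t$ for $t>0$. Then let $t\to0$, using $d(x,x_t)\le\|U_t-1\|_2$. ∎

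In example (C), $uAu^*$ is free from $B$. So Propositions 3.3 and 4.2 prove all the inequalities in Theorem 2.

## 5. The remainder terms

Let $\mathcal R$ be the closed span in $L^2$ of the elements $a^*(aa^*)^k$, $k\ge0$.

**Lemma 5.1.** *Suppose $(a,a^*)$ has a conjugate system $(\xi,\xi^*)$ relative to $B$. Put $\Delta=\Phi^*(a,a^*:B)-2\Phi^*(\mu)$. Then $\Delta=2\operatorname{dist}(\xi,\mathcal R)^2$, and the family (L) satisfies $\varphi\le2\|a\|^2\Delta$.*

*Proof.* Write $\xi=\xi_0+\eta$ with $\xi_0\in\mathcal R$ and $\eta\perp\mathcal R$. The map $a^*(aa^*)^k\mapsto s^{2k+1}$ extends to an isometry from $\mathcal R$ onto the odd functions in $L^2(\mu)$. Let $f$ be the image of $\xi_0$, and put $\nu_k=\int t^k\,d\nu$. The conjugate relations give
$$\int f(s)s^{2k+1}\,d\mu=\tau(\xi(aa^*)^ka)=\sum_{l=0}^k\nu_l\nu_{k-l},\qquad\int f(s)s^{2k}\,d\mu=0.$$
These are exactly the conjugate relations for $\mu$. Hence $f$ is real, $\|\xi_0\|_2^2=\Phi^*(\mu)$, and $\Delta=2\|\eta\|_2^2$. Since $f$ is real, $a\xi_0$ is self-adjoint.

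For a word $P$, the conjugate relations also give
$$\tau(\xi Pa)-\tau(\xi^*a^*P)=\sum_{P=P_1aP_2}\tau(P_1)\tau(aP_2)-\sum_{P=P_1a^*P_2}\tau(P_1a^*)\tau(P_2).$$
The right side is $(\tau\otimes\tau)(\delta P)$. So
$$j=a\xi-\xi^*a^*=a\eta-\eta^*a^*,$$
and $\|j\|_2^2\le4\|a\|^2\|\eta\|_2^2=2\|a\|^2\Delta$. ∎

**Proof of the inequalities in Theorem 1.** We may assume $\Phi^*(a,a^*)<\infty$. If $u$ is a Haar unitary free from $a$, then $ua$ is $R$-diagonal. The $*$-distribution of an $R$-diagonal element is determined by $\nu$. (For both facts see [NS, Lecture 15].) Thus $d(a)=d(x,x_\infty)$ for the family (L) with $B=\mathbb C$. Proposition 4.2 and Lemma 5.1 give
$$\omega(d(a)^2)\le\varphi(x)\le2R^2\Delta.$$
The other inequalities follow from $W(a)\le R\,d(a)$ and the properties of $\omega$. ∎

**Proof of Corollary 3.** In (a) and (b) we may assume that the left side is finite.

(a) Let $u,u'$ be free Haar unitaries, jointly free from $W^*(a,B)$. By Lemma 5.1 and Proposition 4.2, there is a unitary $w$ with $(wa,B)\sim(ua,B)$ and $\|w-1\|_2^2\le8R^2\Delta$.

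Now give $a$ type $(0,1)$. Lemma 5.1, applied to $a^*$, again gives $\varphi\le2R^2\Delta$. Adjoin $u$ with type $(0,0)$. Since $\delta(ua)=-ua\otimes1$, Lemma 2.1 shows that the same bound holds for $(ua,B)$, hence for $(wa,B)$. So there is a unitary $w'$ with $\|w'-1\|_2^2\le8R^2\Delta$ such that $b=waw'^*$ satisfies $(b,B)\sim(uau'^*,B)$.

The unitaries $u'$ and $u'^*u$ are again free and Haar. Therefore $uau'^*=u'(u'^*ua)u'^*$ is $R$-diagonal and free from $B$. Finally,
$$\|a-b\|_2^2\le R^2\big(\|w-1\|_2+\|w'-1\|_2\big)^2\le32R^4\Delta.$$

(b) Let $(\xi_i)$ be the conjugate system relative to $B$. Give $X$ type $(1,1)$ and $B$ type $(0,0)$. Apply the conjugate relation for $\xi_i$ to $PX_i-X_iP$, and sum over $i$. This shows that the gradient is
$$j=\sum_i[X_i,\xi_i].\tag{5.1}$$
The conjugate system relative to $\mathbb C$ is $\xi_i^0=E_{W^*(X)}\xi_i$. Since $\delta=\iota$ on polynomials in $X$, we have $\sum_i[X_i,\xi_i^0]=0$. Subtracting this from (5.1) gives
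$$\|j\|_2^2\le4\sum_i\|X_i\|^2\cdot\sum_i\|\xi_i-\xi_i^0\|_2^2.$$
The last sum equals $\Phi^*(X:B)-\Phi^*(X)$. Apply Proposition 4.2.

(c) We may assume $\chi^*(a,a^*)>-\infty$. Put $a_t=a+\sqrt t\,c$, where $c$ is a free circular element of variance one. Let $\Delta_t\ge0$ be the deficit in (1.1) for $a_t$. By [NSS1, (5.13)–(5.14)],
$$2\chi^*(\mu)-\chi^*(a,a^*)=\frac12\int_0^\infty\Delta_t\,dt.$$
Suppose this is at most $\theta^4$, where $\theta>0$. We must show that $W(a)\le10R\theta$. If $\theta>1/7$, this follows from $W(a)\le\sqrt2R$.

Otherwise choose $0<t\le4R^2\theta^2$ with $\Delta_t\le\theta^2/(2R^2)$. The distribution of $a_t^*a_t$ depends only on $\nu$ and $t$, and adding $\sqrt t\,c$ preserves $R$-diagonality [NSS1, Proposition 5.1 and the proof of Proposition 5.2]. The Wasserstein triangle inequality [BV] and Theorem 1 therefore give
$$W(a)\le2\sqrt t+W(a_t)\le2\sqrt t+(R+2\sqrt t)^2\sqrt{8\Delta_t}\le R\theta\big(4+2(1+4\theta)^2\big)\le10R\theta.\qquad∎$$

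## 6. Optimality

Integrals over the circle are taken against normalized Haar measure.

### A family of unitaries

Let $u$ be a unitary with a smooth density $\sigma$, and give it type $(1,0)$. Put $m_n=\tau(u^n)$, and write
$$F(z)=1+2\sum_{n\ge1}\overline{m_n}z^n=\sigma+i\tilde\sigma\quad\text{on the circle}.$$
For $n\ge1$,
$$\tau(-i\tilde\sigma(u)u^n)=\frac14\int(\bar F^2-F^2)z^n=\sum_{k=0}^{n-1}m_km_{n-k}=(\tau\otimes\tau)(\delta u^n).$$
The outer expressions both vanish for $n=0$, and negative $n$ follow by taking adjoints. So the gradient is $j=-i\tilde\sigma(u)$. Since $\int F^3=1$, we recover Voiculescu's formula
$$\varphi(u)=\int\sigma\tilde\sigma^2=\frac13\Big(\int\sigma^3-1\Big).$$

Now let $v=e^{i\theta}$ be a Haar unitary. For small $\varepsilon>0$ put
$$u=e^{i(\theta+\psi(\theta))},\qquad\psi(\theta)=\varepsilon\sin\theta+\tfrac23\varepsilon^2\sin2\theta.$$
Taylor expansion gives
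$$\varphi(u)=\frac13\int\big((1+\psi')^{-2}-1\big)=\frac{\varepsilon^2}2+\Big(\frac89-\frac43+\frac58\Big)\varepsilon^4+O(\varepsilon^5),$$
$$s:=\|u-v\|_2^2=\int(2-2\cos\psi)=\frac{\varepsilon^2}2+\Big(\frac29-\frac1{32}\Big)\varepsilon^4+O(\varepsilon^5).$$
The difference is $-\varepsilon^4/96+O(\varepsilon^5)$. Hence
$$\varphi(u)=s-\frac{s^2}{24}+o(s^2).\tag{6.1}$$

We claim that, in any tracial extension,
$$\|u-v'\|_2^2\ge s\quad\text{for every Haar unitary }v'.\tag{6.2}$$
Since $\psi$ is odd, there is a periodic function $\gamma$ with $\gamma'=-2\sin\psi$ and $\gamma(0)=0$. Its $C^2$ norm is $O(\varepsilon)$. For each $\alpha$, the function
$$\theta\mapsto2-2\cos(\alpha-\theta)-\gamma(\theta)$$
therefore attains its minimum $f(\alpha)$ in the interval $|\theta-\alpha|<\pi/4$, where it is strictly convex. Its critical point there is given by $\alpha=\theta+\psi(\theta)$. Thus
$$f(\alpha)+\gamma(\theta)\le|e^{i\alpha}-e^{i\theta}|^2,$$
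with equality when $\alpha=\theta+\psi(\theta)$. Integrate this against the joint spectral measure, in the vector $1\in L^2$, of left multiplication by $u$ and right multiplication by $v'$. The left side integrates to $s$ and the right side to $\|u-v'\|_2^2$. This proves (6.2).

### Optimality in Theorem 1

Let $\nu$ be any probability measure with a bounded density supported in $[r^2,1]$, where $0<r<1$. Take $p\ge0$ free from $v$ such that $p^2$ has distribution $\nu$, and put $a=up$. We show that
$$d(a)^2=s,\qquad r^2s\le W(a)^2\le s,\qquad\Phi^*(a,a^*)-2\Phi^*(\mu)\le\frac{\varphi(u)}{2r^2}.\tag{6.3}$$
Since $r\le\|a\|\le1$, letting $r\to1$ and using (6.1) then proves the last assertion of Theorem 1.

*The distances.* The element $vp$ is $R$-diagonal, which gives the upper bounds. Any $R$-diagonal $b$ with $b^*b$ of distribution $\nu$ has polar decomposition $v'q$, where $v'$ is Haar and $q\ge r$. If $b=wa$, then $v'=wu$, so (6.2) gives $d(a)^2\ge s$. In general,
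$$\operatorname{Re}\tau\big((u-v')^*(a-b)\big)=\tau\big((p+q)(1-\operatorname{Re}u^*v')\big)\ge r\|u-v'\|_2^2.$$
So $\|a-b\|_2\ge r\|u-v'\|_2\ge r\sqrt s$.

*The deficit.* Consider two derivations on polynomials in $u,u^*,p$:
$$\delta_1u=u\otimes1,\quad\delta_1u^*=-1\otimes u^*,\quad\delta_1p=0;\qquad\delta_2p=1\otimes1,\quad\delta_2u=\delta_2u^*=0.$$
By (2.2) and Lemma 2.1, $\delta_1$ has score $j$, the gradient of $u$. Since $p$ has a bounded density, it has a conjugate variable in $L^2(W^*(p))$ [V5]. By Lemma 2.1, this is the score of $\delta_2$.

Put $e_t=e^{-tp}$ and $\Theta=\int_0^\infty e_tu^*\otimes e_t\,dt$. Then $p\Theta+\Theta p=u^*\otimes1$. Write $(y\otimes z)\#(m\otimes n)=ym\otimes nz$. The derivation
$$P\mapsto(\delta_1P)\#\Theta+(\delta_2P)\#(p\Theta)$$
sends $a$ to $u(\Theta p+p\Theta)=1\otimes1$, and sends $a^*$ to $-p\Theta u^*+p\Theta u^*=0$. So it is the free difference quotient in $a$.

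Formula (2.1) extends to entire functions of $p$ by power series. Applied to the two summands, it shows that $a$ has a conjugate variable of the form
$$\xi=\int_0^\infty e_t\,j\,e_tu^*\,dt+\xi_1,\qquad\xi_1\in L^2(W^*(p))u^*=\mathcal R.$$
All the integrals converge, as their integrands have $L^2$ norm $O((1+t)e^{-2rt})$. Hence $\operatorname{dist}(\xi,\mathcal R)\le\|j\|_2/(2r)$, and Lemma 5.1 completes the proof of (6.3). ∎

### Optimality in Theorem 2

Let $B=W^*(y)$, where $y$ is a Haar unitary free from $u$, and put $A=uBu^*$. Let $V=U_tu$. The moments of $u$ are real, with $m_1=-\varepsilon/2+O(\varepsilon^2)$ and $m_2=O(\varepsilon)$. By freeness,
$$\tau(V)=e^{-t/2}m_1\ne0,\qquad\tau(V^2)=e^{-t}(m_2-tm_1^2).$$

The vectors $y^k(V^*-\tau(V^*))y^{-k}$ are orthogonal. Hence
$$\frac1n\sum_{k=1}^n(Vy^kV^*)y^{-k}\to\tau(V^*)V\quad\text{in }L^2,$$
and so $V\in W^*(VBV^*,B)$. Give $V$ type $(1,0)$ and $B$ type $(0,0)$. Then $\delta$ restricts to the derivation of the pair $(VBV^*,B)$ in (C). By Lemma 2.1, that pair has the same gradient as $V$.

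Testing this gradient against $V-V^*$ gives
$$\varphi^*(U_tAU_t^*:B)=\varphi(V)\ge\frac{4\tau(V)^2}{2-2\tau(V^2)}=(1-o(1))\,e^{-t}\varphi^*(A:B)$$
as $\varepsilon\to0$, uniformly in $t$. So the rate $e^{-t}$ cannot be improved. Integrating in $t$ shows the same for the coefficient $\frac12$. ∎

## 7. Proof of Theorem 4

**(ii) ⇒ (i).** The conjugate system relative to $D$ is the projection onto $L^2(W^*(X,D))$ of the one relative to $B$. By hypothesis they have the same norm, so they coincide. The gradient $j$ in (5.1) therefore lies in $L^2(W^*(X,D))$.

Consider a matrix summand of $D$, with unit $z$ and matrix units $e_{pq}$. Put
$$\Lambda_z(y\otimes y')=\tau\big(zE_D(y)E_D(y')\big)=\frac1{\tau(e_{11})}\sum_{p,q}\tau(e_{pq}y)\tau(y'e_{qp}).$$
Since $\delta$ vanishes on $D$, for every $P\in B\langle X\rangle$ we have
$$\Lambda_z(\delta P)=\tau(j_zP),\qquad j_z:=\frac1{\tau(e_{11})}\sum_{p,q}e_{qp}\,j\,e_{pq}\in L^2(W^*(X,D)).$$
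The functional $\Lambda_z$ is $D$-balanced: $\Lambda_z(ye\otimes y')=\Lambda_z(y\otimes ey')$ for $e\in D$. Modulo these relations, $\delta P=1\otimes P-P\otimes1$ for $P\in D\langle X\rangle$. Hence $\tau(j_zP)=0$ for all such $P$, and so $j_z=0$. Summing over the summands gives
$$\Lambda(\delta P)=0\quad\text{for all }P\in B\langle X\rangle,\qquad\Lambda(y\otimes y'):=\tau\big(E_D(y)E_D(y')\big).$$

Let $P$ be an alternating product of $E_D$-centered elements of $D\langle X\rangle$ and $B$. We prove $E_D(P)=0$ by induction on its length. It suffices to prove $\tau(P)=0$ for all such products of the given length, since an element of $D$ can be absorbed into the last factor. Length one is clear.

For odd length at least three, move the last factor to the front. Split its product with the first factor into a centered part and a part in $D$. This reduces the claim to shorter products.

For even length, we may assume by traciality that $P$ begins in $D\langle X\rangle$. Then $\Lambda(\delta P)$ equals $\Lambda(1\otimes P)=\tau(P)$ plus terms $\pm\Lambda(P_1\otimes P_2)$, where $P_1,P_2$ are shorter nonempty alternating products. Those terms vanish by induction. So $\tau(P)=0$.

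**(i) ⇒ (ii).** If (ii) fails, $D$ has a nonzero diffuse direct summand $zD$. Let $w$ be a Haar unitary of $zD$. Put $B=D\otimes\mathbb C^2$, with equal weights on $\mathbb C^2$, and $Y=z\otimes(1,-1)$. Let $S$ be a standard semicircular element free from $B$, and put $X=Y+S$. (A commuting variable plays a similar role in [O, J].) The conjugate variable of $X$ relative to $B$ is $S$.

The vectors $w^kSw^{*k}$, $k\ge1$, are orthogonal, while $w^kYw^{*k}=Y$. Hence
$$\frac1n\sum_{k=1}^nw^kXw^{*k}\to Y\quad\text{in }L^2.$$
So $Y$, and therefore $S$, lies in $W^*(X,D)$. It follows that $\Phi^*(X:D)=\Phi^*(X:B)=1$.

However, $E_D(X)=E_D(Y)=0$, whereas $\tau(XY)=\tau(z)>0$. Thus $X$ is not free from $B$ over $D$. ∎

## References

[B] P. Biane, *Free Brownian motion, free stochastic calculus and random matrices*, Fields Inst. Commun. 12 (1997).

[BD] P. Biane, Y. Dabrowski, *Concavification of free entropy*, arXiv:1201.0716.

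[BG] F. Benaych-Georges, *Rectangular random matrices, related free entropy and free Fisher's information*, arXiv:math/0512081.

[BV] P. Biane, D. Voiculescu, *A free probability analogue of the Wasserstein metric on the trace-state space*, Geom. Funct. Anal. 11 (2001).

[D1] Y. Dabrowski, *A note about proving non-Γ under a finite non-microstates free Fisher information assumption*, J. Funct. Anal. 258 (2010).

[D2] Y. Dabrowski, *A non-commutative path space approach to stationary free stochastic differential equations*, arXiv:1006.4351.

[D3] Y. Dabrowski, *Time reversal of free diffusions I*, arXiv:1402.4774.

[HMU] F. Hiai, T. Miyamoto, Y. Ueda, *Orbital approach to microstate free entropy*, arXiv:math/0702745.

[HPU] F. Hiai, D. Petz, Y. Ueda, *A free logarithmic Sobolev inequality on the circle*, Canad. Math. Bull. 49 (2006).

[HU] F. Hiai, Y. Ueda, *A log-Sobolev type inequality for free entropy of two projections*, Ann. Inst. H. Poincaré Probab. Statist. 45 (2009), 239–249.

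[IU] M. Izumi, Y. Ueda, *Remarks on free mutual information and orbital free entropy*, arXiv:1306.5372.

[J] D. Jekel, *On counterexamples to the unification of free entropy*, arXiv:2610.27243.

[NS] A. Nica, R. Speicher, *Lectures on the Combinatorics of Free Probability*, Cambridge University Press, 2006.

[NSS1] A. Nica, D. Shlyakhtenko, R. Speicher, *Some minimization problems for the free analogue of the Fisher information*, arXiv:math/9809080.

[NSS2] A. Nica, D. Shlyakhtenko, R. Speicher, *Operator-valued distributions I. Characterizations of freeness*, arXiv:math/0201001.

[O] OpenAI, *A finite-entropy separation of microstates and nonmicrostates free entropy*, preprint, 2026.

[V5] D. Voiculescu, *The analogues of entropy and of Fisher's information measure in free probability theory V*, Invent. Math. 132 (1998).

[V6] D. Voiculescu, *The analogues of entropy and of Fisher's information measure in free probability theory VI*, Adv. Math. 146 (1999).
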